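\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\LC{\mathrm{LC}_n}
\def\sphere{S^{n-1}}
\def\ball{B_2^n}
\def\Cure{\widetilde{C}^{e}_{\omega}}
\def\Curs{\widetilde{C}^{s}_{\omega}}
\def\VO{\widetilde{V}_{\omega}}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\W{\mathscr{W}}
\def\M{\mathscr{M}}
\def\nn{\mathbf{n}}
\def\inte{\operatorname{int}}

\begin{document}
\title{The dual Orlicz Minkowski problem for log-concave functions: pairs of measures without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of prescribing both dual Orlicz curvature measures of a log-concave function, the Euclidean one and the spherical one, is studied without symmetry assumptions. For every weight of subexponential growth, the pairs arising from functions with the origin inside their support are characterized up to a translation of the Euclidean measure. The even problem is solved completely. For a class of weights with a limit at infinity, including $|x|^{q-n}$ for all $q>0$, every nondegenerate centered pair is shown to occur. For rapidly decaying weights, such as the Gaussian, necessary and sufficient conditions are found.
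\end{abstract}

\section{Introduction}

Denote by $\LC$ the class of upper semi-continuous log-concave functions $f=e^{-\phi}$ on $\R^n$ with $0<\int f<\infty$. Much of the theory of convex bodies has been carried over to this class, with the Asplund sum $(f\oplus t\cdot g)(z)=\sup_{x+ty=z}f(x)g(y)^t$ in place of the Minkowski sum. By the work of Colesanti--Fragal\`a \cite{CF13} and Rotem \cite{Rot23}, the first variation of $\int f$ is represented by a pair of measures, one on $\R^n$ and one on $\sphere$. Cordero-Erausquin and Klartag \cite{CK15} solved the associated Minkowski problem when the second measure vanishes, and Falah--Rotem \cite{FR} solved it for all pairs. B\"or\"oczky--Cai \cite{BC} have just done the same for chord integrals. All these functionals are translation invariant.

This invariance is lost in the dual theory. The dual curvature measures of Huang--Lutwak--Yang--Zhang \cite{HLYZ16} were extended to $\LC$ by Huang--Liu--Xi--Zhao \cite{HLXZ}, and their Orlicz versions by Fang--Ye--Zhang--Zhao \cite{FYZZ}. The existence theorems of these two papers prescribe only the measure on $\R^n$, and only for even data. The aim of the present work is to prescribe both measures and to dispense with evenness.

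Let $\W$ be the set of continuous functions $\omega:\R^n\setminus\{o\}\to(0,\infty)$ that are locally integrable in $\R^n$ and satisfy
\begin{equation}\label{growth}
\limsup_{|x|\to\infty}\frac{\ln\omega(x)}{|x|}\le 0 .
\end{equation}
It contains the class $\mathscr G$ of \cite{FYZZ}, where $|x|^n\omega(x)$ is also required to be bounded near $o$. We put $\omega(o)=\liminf_{x\to o}\omega(x)$ and $0\cdot\infty=0$; this matters only for $n=1$. We call $\omega$ \emph{mild} if $n\ge2$ and $\omega(x)=O(|x|^{q-n})$ near $o$ for some $q>1$, or if $n=1$ and $\omega$ has a finite limit at $o$.

For $f=e^{-\phi}\in\LC$, let $K_f=\overline{\{f>0\}}$, with Gauss map $\nn_{K_f}$. The Orlicz moment of $f$ is $\VO(f)=\int f\omega\,dx$. The Euclidean and spherical dual Orlicz curvature measures of $f$ are the push-forwards
\[
\Cure(f,\cdot)=(\nabla\phi)_\#(f\omega\,dx),\qquad
\Curs(f,\cdot)=(\nn_{K_f})_\#\big(f\omega\,\HH^{n-1}|_{\partial K_f}\big).
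\]
They arise from the following formula, in which $\psi^*$ is the Legendre transform and $h_{K_g}$ the support function.

\begin{theorem}\label{T1}
Let $\omega\in\W$ and $f\in\LC$. Assume that $o\in\inte K_f$ or that $\omega$ is mild. For every upper semi-continuous log-concave $g=e^{-\psi}\not\equiv0$ with compact support,
\[
\lim_{t\to0^+}\frac{\VO(f\oplus t\cdot g)-\VO(f)}{t}=\int_{\R^n}\psi^*\,d\Cure(f,\cdot)+\int_{\sphere}h_{K_g}\,d\Curs(f,\cdot).
\]
\end{theorem}

In \cite[Theorem 1.1]{FYZZ} it is assumed that $g(o)>0$, that $f$ is maximal at $o$, and that $f(o)-f(x)=O(|x|^{1+\alpha})$ for some $\alpha>0$; the authors ask whether $o\in\inte K_f$ suffices. Ulivelli \cite{Uli} proved closely related weighted formulas and removed the last two hypotheses for $\omega=|x|^{q-n}$. For us, a two-sided form of Theorem \ref{T1} is a tool for the next problem, which was posed in \cite[Section 5]{FYZZ}.

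\medskip
\noindent\textbf{The dual Orlicz Minkowski problem for pairs.} \emph{For which Borel measures $\mu$ on $\R^n$ and $\nu$ on $\sphere$ is there an $f\in\LC$ with}
\begin{equation}\label{MP}
\Cure(f,\cdot)=\mu,\qquad \Curs(f,\cdot)=\nu\,?
\end{equation}

We call such an $f$ a \emph{solution} for $(\mu,\nu)$. Write $|\mu|=\mu(\R^n)$. For even $\omega\in\mathscr G$ and a finite even $\mu$ with finite first moment, not concentrated on a hyperplane, \cite[Theorem 1.2]{FYZZ} solves the first equation in \eqref{MP} provided that
\begin{equation}\label{old}
\liminf_{t\to0^+}\VO(e^{-t|x|})\,e^{-\zeta_\mu/(2|\mu|t)}=0,\qquad \zeta_\mu=\min_{v\in\sphere}\int|\langle y,v\rangle|\,d\mu(y).
\end{equation}
This is a real restriction: no $\mu$ satisfies it when $\omega=e^{|x|^\alpha}$ with $\frac12<\alpha<1$. Recently B\"or\"oczky--Hu--Liu \cite{BHL} solved the even problem for pairs of centro-sectional measures. Their theorem covers $\omega=|x|^{q-n}$ for $q=1,\dots,n-1$, and they report that the method extends to all $q>0$.

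We say that $(\mu,\nu)$ is \emph{admissible} if
\begin{itemize}
\item $\mu$ and $\nu$ are finite, $\mu\ne0$, and $\mu$ has finite first moment;
\item there is no $u\in\sphere$ such that $\langle\cdot,u\rangle$ is constant $\mu$-a.e.\ and zero $\nu$-a.e.
\end{itemize}
Its \emph{barycenter} is $b=|\mu|^{-1}\big(\int y\,d\mu(y)+\int v\,d\nu(v)\big)$, and it is \emph{centered} if $b=o$. Let $\tau_\xi\mu$ be the image of $\mu$ under $y\mapsto y+\xi$. The first two parts of our first main result hold for all weights.

\begin{theorem}\label{T2}
Let $\omega\in\W$, and let $\mu$ and $\nu$ be Borel measures on $\R^n$ and $\sphere$.
\begin{enumerate}[i)]
\item The pair $(\mu,\nu)$ is admissible if and only if, for some $\xi\in\R^n$, the pair $(\tau_\xi\mu,\nu)$ has a solution $f$ with $o\in\inte K_f$.
\item If $\omega,\mu,\nu$ are even, then $(\mu,\nu)$ has an even solution if and only if it is admissible.
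\item If $\omega$ is mild and $(\mu,\nu)$ is admissible and centered, then for every $\varepsilon>0$ there is $\xi$ with $|\xi|\le\varepsilon$ such that $(\tau_\xi\mu,\nu)$ has a solution.
\end{enumerate}
\end{theorem}

For $\omega\equiv1$ one must have $\xi=-b$, and i) is the existence theorem of Falah--Rotem. Part ii) removes \eqref{old} and prescribes the spherical measure as well. With $\nu=0$ it gives an essentially continuous solution, which \cite{FYZZ} does not provide.

The translation cannot be omitted in general: for $\omega=2+\tanh x_1$, no centered pair has a solution (Remark \ref{R1}). Our second main result removes it when $\omega$ has a limit at infinity. Write $\omega\asymp w$ if $\omega/w$ lies between two positive constants. Call $\omega$ \emph{slowly varying} if $\omega\asymp w$ on $\{|x|\ge1\}$ for some positive $w\in C^1(\R^n)$ with $\nabla\ln w\to o$ at infinity.

\begin{theorem}\label{T3}
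Let $\omega\in\W$ have a limit $\ell\in[0,\infty]$ at infinity. An admissible centered pair $(\mu,\nu)$ has a solution in each of the following cases:
\begin{enumerate}[i)]
\item $\ell<\infty$ and $\omega$ is mild;
\item $\ell=\infty$ and $\omega$ is mild and slowly varying;
\item $\ell=0$, and either $\nu=0$ or $\omega\asymp|x|^{q-n}$ near $o$ for some $q\in(0,n)$.
\end{enumerate}
\end{theorem}

In particular, the conditions found in \cite{CK15,FR} for $q=n$ are sufficient for the whole family of functional dual curvature measures.

\begin{corollary}\label{C1}
Let $\omega(x)=|x|^{q-n}$ with $q>0$. Every admissible centered pair has a solution.
\end{corollary}

For rapidly decaying weights there is a complete answer, with no centering. The Gaussian weight with $\nu=0$ was studied through optimal transport by Delalande--Farinelli \cite{DF}.

\begin{corollary}\label{C2}
Let $\omega$ be positive and continuous on $\R^n$, with $\ln\omega(x)/|x|\to-\infty$ at infinity. A pair $(\mu,\nu)$ has a solution if and only if it is admissible and
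\begin{equation}\label{half}
\text{there is no $u\in\sphere$ such that $\mu$ and $\nu$ are both concentrated on }\{\langle\cdot,u\rangle\le0\}.
\end{equation}
If $\ln\omega$ is strictly concave, the solution is unique.
\end{corollary}

We do not obtain an exact criterion for non-centered pairs and arbitrary weights. Remark \ref{R2} shows that such a criterion would have to be quantitative already for $\omega=|x|^2$, where uniqueness also fails. We do not know whether slow variation is needed in Theorem \ref{T3} ii).

Our functional is the weighted form of the one in \cite{CK15,FR}. As in \cite{Uli,FR}, we regard the two measures as a single surface measure of the epigraph of $\phi$. For Theorem \ref{T2} i), we restore coercivity by an inner optimization over exponential tilts of the weight. This resembles the choice of center in Chou--Wang \cite{CW06}; here the tilts are chosen so as to force the origin into the support. In Theorem \ref{T3} the functional may have no minimum, and for $q>n$ it is unbounded below. We then find a saddle point, comparing its level with that of a problem at infinity in the spirit of Bahri--Li \cite{BL90}.

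\section{Preliminaries}

We refer to \cite{Sch14,RW98} for convex sets and functions. The centered ball of radius $r$ in $\R^n$ is $\ball(r)$, and $c,C$ denote positive constants that may change from line to line. Points of $\R^{n+1}$ are written $X=(x,s)$, and
\[
\Omega=\{\theta\in S^n:\langle\theta,e_{n+1}\rangle\le0\}.
\]
Functions on $\Omega$ are extended $1$-homogeneously. The Wulff shape of $h:\Omega\to(-\infty,\infty]$ is
\[
[h]=\{X:\langle X,\theta\rangle\le h(\theta)\text{ for all }\theta\in\Omega\}.
\]

Let $\E$ be the set of epigraphs $A$ of the functions $\phi$ with $f=e^{-\phi}\in\LC$. We pass freely between $A$, $\phi$ and $f$. A closed convex set with interior points and with recession direction $e_{n+1}$ belongs to $\E$ if and only if
\begin{equation}\label{cone}
s\ge c|X|-C
\end{equation}
on it for some $c,C$. If the epigraph of a proper lower semi-continuous convex function violates \eqref{cone}, then it has a horizontal recession direction $(u,0)$. Each $A\in\E$ equals $[h_A]$.

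For $A\in\E$ put
\[
V_\omega(A)=\int_A\omega(x)e^{-s}\,dX=\VO(f),\qquad S_\omega(A)=(\nn_A)_\#\big(\omega(x)e^{-s}\,\HH^n|_{\partial A}\big).
\]
Pairs $(\mu,\nu)$ correspond bijectively to Borel measures $m$ on $\Omega$ through
\begin{equation}\label{dict}
\int_\Omega\zeta\,dm=\int_{\R^n}\zeta(y,-1)\,d\mu(y)+\int_{\sphere}\zeta(v,0)\,d\nu(v),\qquad \zeta\ge0.
\end{equation}
The pair is admissible exactly when $m$ is finite and not concentrated on a great subsphere of $S^n$. The boundary of $A$ consists of the graph of $\phi$ over $\inte K_f$ and the wall $\{(x,s):x\in\partial K_f,\ s\ge\phi(x)\}$. Integration over these two parts shows that $S_\omega(A)$ corresponds to $(\Cure(f,\cdot),\Curs(f,\cdot))$.

For $\eta\in\R^n$ let $\omega_\eta=e^{\langle\eta,\cdot\rangle}\omega$. If $g=e^{\langle\eta,\cdot\rangle}f$, then the definitions, which make sense whether or not $g$ is integrable, give
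\begin{equation}\label{tilt}
\Cure(g,\cdot)=\tau_{-\eta}\widetilde C^e_{\omega_\eta}(f,\cdot),\qquad \Curs(g,\cdot)=\widetilde C^s_{\omega_\eta}(f,\cdot).
\end{equation}

By the monotonicity of surface area, every closed convex set $A$ and convex body $P$ in $\R^{n+1}$ satisfy
\begin{equation}\label{area}
\HH^n(\partial A\cap P)\le\HH^n(\partial P).
\end{equation}
Convergence of closed convex sets is in the Painlev\'e--Kuratowski sense. A sequence of such sets meeting a fixed ball has a convergent subsequence. If $A_k\to A$, then $\mathbf 1_{A_k}\to\mathbf 1_A$ a.e., and each compact subset of $\inte A$ eventually lies in $A_k$. If also $\inte A\neq\emptyset$, then
\begin{equation}\label{weak}
\int_{\partial A_k}\Phi_k(X,\nn_{A_k})\,d\HH^n\to\int_{\partial A}\Phi(X,\nn_A)\,d\HH^n
\end{equation}
whenever the $\Phi_k$ are continuous, $\Phi_k\to\Phi$ locally uniformly, and $|\Phi_k|\le Ce^{-c|X|}$ on $A_k\times S^n$. For a compactly supported integrand this is the weak continuity of support measures \cite[Theorem 4.2.1]{Sch14}, applied to the intersections with a large ball. The tails are uniformly small by \eqref{area}.

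Finally, we recall Rabinowitz's saddle point theorem in the form that needs no Palais--Smale condition.

\begin{lemma}\label{saddle}
Let $H=E\oplus F$ be finite-dimensional, $E\neq\{0\}$, and $h_0\in H$. Let $I:H\to(-\infty,\infty]$ be continuous, and $C^1$ where it is finite. Suppose that $I\le T_0<\infty$ on $h_0+E$ and
\[
\limsup_{u\in E,\ |u|\to\infty}I(h_0+u)<\inf_FI .
\]
Then there are $h_j\in H$ such that $\nabla I(h_j)\to0$ and $I(h_j)$ converges to a number in $[\inf_FI,T_0]$.
\end{lemma}

For finite $I$, see \cite[Theorem 2.9 and the proof of Theorem 2.11]{Wil96}; one may take $h_0\in F$ and translate. In general, compose $I$ with a smooth nondecreasing function that is the identity up to $T_0+1$ and constant beyond $T_0+2$.

\section{The variation of the Orlicz moment}

From now on $\omega\in\W$. Let $n\ge2$ and let $\omega$ be mild, with exponent $q>1$. Applying \eqref{area} to the cylinders $\ball(2^{-i}\delta)\times[j,j+1]$ and summing over $i\ge0$, we get
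\begin{equation}\label{mild}
\int_{\partial A\cap(\ball(\delta)\times[j,j+1])}\omega\,d\HH^n\le C\delta^{q-1}\qquad(0<\delta\le1,\ j\in\mathbb Z),
\end{equation}
with $C$ independent of the convex set $A$. For $\delta=1$ the bound holds also for mild weights with $n=1$.

\begin{lemma}\label{cont}
Let $A_k\to A$ in $\E$ and $\eta_k\to\eta$. Suppose that
\begin{equation}\label{tcone}
s-\langle\eta,x\rangle\ge c|X|-C
\end{equation}
on all $A_k$. If $\omega$ is mild or $o\in\inte K_f$, then $S_{\omega_\eta}(A)$ is finite and $S_{\omega_{\eta_k}}(A_k)\to S_{\omega_\eta}(A)$ weakly.
\end{lemma}

\begin{proof}
If $\omega$ is continuous on $\R^n$, this follows from \eqref{weak} and \eqref{growth}. The same is true after $\omega$ is multiplied by a continuous cut-off that vanishes near $o$ and equals $1$ outside $\ball(\delta)$. It remains to see that the parts of $\partial A_k$ and $\partial A$ over $\ball(\delta)$ contribute $o(1)$ as $\delta\to0$, uniformly for large $k$. Note that $s$ is bounded below there. For mild $\omega$ and $n\ge2$, use \eqref{mild}. If $o\in\inte K_f$, the convex functions $\phi_k$ are eventually uniformly bounded near $o$, hence uniformly Lipschitz on a smaller ball. The contribution is then at most $C\int_{\ball(\delta)}\omega$.
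\end{proof}

The next lemma adapts the radial argument of \cite{HLYZ16} to unbounded sets.

\begin{lemma}\label{wulff}
Let $h:\Omega\to(-\infty,\infty]$ be lower semi-continuous with $A=[h]\in\E$. Let $\zeta\in C(\Omega)$, $A_t=[h+t\zeta]$ and $Y\in\inte A$. There is $M$ such that, for small $|t|$,
\begin{equation}\label{sand}
(1-M|t|)(A-Y)\subset A_t-Y\subset(1+M|t|)(A-Y).
\end{equation}
In particular $A_t\in\E$. For these $t$ and every $\Phi\in C_c(\R^{n+1})$,
\begin{equation}\label{flow}
\int_{A_t}\Phi\,dX-\int_A\Phi\,dX=\int_0^t\int_{\partial A_\tau}\Phi\,\zeta(\nn_{A_\tau})\,d\HH^n\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $Y$ is the origin. Then $h\ge r$ for some $r>0$, and \eqref{sand} holds with $M=\max|\zeta|/r$. The radial function of $A_t$ is
\[
\rho_t(U)=\inf\Big\{\frac{h(\theta)+t\zeta(\theta)}{\langle U,\theta\rangle}:\theta\in\Omega,\ \langle U,\theta\rangle>0\Big\}.
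\]
By \eqref{sand} it is finite exactly when $\rho_0(U)$ is, and then the infimum is attained at some $\theta_t$. For almost every such $U$, the set $A$ has only one normal at $\rho_0(U)U$, which must be $\theta_0$. A cluster point $\theta$ of $\theta_t$ as $t\to0$ satisfies $h(\theta)\le\rho_0(U)\langle U,\theta\rangle$, so it is a normal at this point. Thus $\theta_t\to\theta_0$. From
\[
\frac{t\zeta(\theta_t)}{\langle U,\theta_t\rangle}\le\rho_t(U)-\rho_0(U)\le\frac{t\zeta(\theta_0)}{\langle U,\theta_0\rangle}
\]
we see that $\rho_t(U)$ has derivative $\zeta(\theta_0)/\langle U,\theta_0\rangle$ at $t=0$. Also $|\rho_t-\rho_0|\le M|t|\rho_0$. Polar coordinates and bounded convergence give
\[
\frac{d}{dt}\Big|_{t=0}\int_{A_t}\Phi\,dX=\int_{\{\rho_0<\infty\}}\Phi(\rho_0U)\frac{\zeta(\theta_0)\rho_0^n}{\langle U,\theta_0\rangle}\,dU=\int_{\partial A}\Phi\,\zeta(\nn_A)\,d\HH^n .
\]
The same applies with $h+\tau\zeta$ in place of $h$, and the derivative is continuous in $\tau$ by \eqref{weak}.
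\end{proof}

\begin{lemma}\label{var}
In Lemma \ref{wulff}, assume that $\omega$ is mild or $o\in\inte K_f$. If \eqref{tcone} holds on $A$ and $\eta_t\to\eta$ as $t\to0$, then
\[
\lim_{t\to0}\frac{V_{\omega_{\eta_t}}(A_t)-V_{\omega_{\eta_t}}(A)}{t}=\int_\Omega\zeta\,dS_{\omega_\eta}(A).
\]
\end{lemma}

\begin{proof}
By \eqref{sand}, $A_\tau\to A$ and \eqref{tcone} holds uniformly on the $A_\tau$. By Lemma \ref{cont}, the measures $S_{\omega_{\eta_t}}(A_\tau)$ have bounded mass for small $t,\tau$ and converge weakly to $S_{\omega_\eta}(A)$ as $t,\tau\to0$. In \eqref{flow}, let $\Phi\ge0$ increase to the lower semi-continuous function $\omega_{\eta_t}e^{-s}$. By dominated convergence, the difference quotient equals $t^{-1}\int_0^t\int\zeta\,dS_{\omega_{\eta_t}}(A_\tau)\,d\tau$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $A'$ be the epigraph of $\psi$. Then $h_{A'}(y,-1)=\psi^*(y)$ and $h_{A'}(v,0)=h_{K_g}(v)$. The function $h_{A'}$ is convex and lower semi-continuous, and $h_{A'}(v,-r)\le h_{K_g}(v)-r\min\psi$ for $r\ge0$. Hence it is finite and continuous on $\Omega$. The function $f\oplus t\cdot g$ corresponds to $A+tA'=[h_A+th_{A'}]$. Apply Lemma \ref{var} with $\eta_t=o$, and then \eqref{dict}.
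\end{proof}

\section{The dual Orlicz Minkowski problem for general weights}

We begin with the necessary conditions.

\begin{lemma}\label{nec}
Let $f\in\LC$. If $o\in\inte K_f$, or if $\omega$ is positive and continuous on $\R^n$, then $(\Cure(f,\cdot),\Curs(f,\cdot))$ is admissible and satisfies \eqref{half}.
\end{lemma}

\begin{proof}
The measure $S_\omega(A)$ is finite by Lemma \ref{cont}. Suppose it is concentrated on $\{\langle\cdot,Y\rangle\le0\}$ with $Y\ne o$. Then $\langle\nn_A,Y\rangle\le0$ a.e.\ on $\partial A$. By the divergence theorem, the distributional derivative $\partial_Y\mathbf 1_A$ is nonnegative, so $Y$ is a recession direction of $A$. By \eqref{cone}, $\langle Y,e_{n+1}\rangle>0$. So $Y$ is not horizontal, and $-Y$ cannot have the same property.
\end{proof}

For existence we may assume $|\mu|=1$, since $f$ can be multiplied by a constant. For the same reason it suffices to find $A\in\E$ with
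\begin{equation}\label{EL}
S_\omega(A)=V_\omega(A)\,m .
\end{equation}
For a finite measure $m$ on $\Omega$ define
\[
L_m(A)=\int h_A\,dm,\qquad J_m(A)=L_m(A)-\ln V_\omega(A),\qquad N_m(X)=\int\langle X,\theta\rangle_+\,dm(\theta).
\]
The first two take values in $(-\infty,\infty]$ and are finite at $\ball(1)\times[0,\infty)$. The third is sublinear. For $A_t=[h_A+t\zeta]$ we have
\begin{equation}\label{Lt}
L_m(A_t)\le L_m(A)+t\int\zeta\,dm .
\end{equation}

Admissible centered pairs with $|\mu|=1$ correspond to the set $\M$ of finite measures on $\Omega$ that are not concentrated on a great subsphere and satisfy $\int\theta\,dm=-e_{n+1}$. Let $m\in\M$. Then $L_m$ is invariant under horizontal translations, and $J_m$ under vertical ones. We say that $A$ is \emph{based at} $z$ if $\min\phi=\phi(z)=0$, and we then write $Z=(z,0)$. A vertical translation always achieves this.

Since $N_m(x,0)=\frac12\int|\langle(x,0),\theta\rangle|\,dm$, there is $\kappa>0$ with $N_m(x,0)\ge\kappa|x|$. One $\kappa$ serves for all terms of a sequence converging weakly in $\M$. From $N_m(o,-s)=s_+$ and $N_m(X)\ge\int\langle X,\theta\rangle\,dm$ we obtain
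\begin{equation}\label{N}
\kappa|x|\le N_m(X)+s_+,\qquad -s\le N_m(X).
\end{equation}
Thus \eqref{cone} holds on each set $\{N_m\le R\}$. The following estimate is what makes \eqref{old} unnecessary.

\begin{lemma}\label{coer}
Let $m\in\M$, let $A\in\E$ be based at $z$, and let $D=L_m(A)<\infty$. Then $0\le N_m(X-Z)\le D$ on $A$, and
\begin{equation}\label{decay}
\phi(x)\ge\kappa|x-z|-D,\qquad f(x)\le e^{(D-\kappa|x-z|)/2}.
\end{equation}
For every $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon,\kappa,\omega$, such that
\begin{equation}\label{logV}
\ln V_\omega(A)\le D/2+\varepsilon|z|+C_\varepsilon .
\end{equation}
If $\omega$ is bounded near infinity, one may take $\varepsilon=0$.
\end{lemma}

\begin{proof}
For $X\in A$ we have $\langle X-Z,\theta\rangle_+\le h_A(\theta)-\langle Z,\theta\rangle$, and the right side has integral $D$. Now \eqref{N} gives the first inequality in \eqref{decay}. Averaging it with $\phi\ge0$ gives the second. For $\varepsilon\le\kappa/2$,
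\[
\int e^{-\kappa|x-z|/2}\omega(x)\,dx\le e^{\varepsilon|z|}\int e^{-\varepsilon|x|}\omega(x)\,dx<\infty .
\]
The left side is bounded in $z$ if $\omega$ is bounded near infinity.
\end{proof}

\begin{lemma}\label{comp}
Let $m_k\to m$ weakly in $\M$. Let $A_k\in\E$ be based at $z_k$, with $L_{m_k}(A_k)$ and $J_{m_k}(A_k)$ bounded above.
\begin{enumerate}[i)]
\item If $(z_k)$ is bounded, then along a subsequence $A_k\to A\in\E$ and $V_\omega(A_k)\to V_\omega(A)$.
\item If $|z_k|\to\infty$ and $\omega$ has a finite limit $\ell$ at infinity, then $\ell>0$, and along a subsequence $A_k-Z_k\to A\in\E$ and $V_\omega(A_k)\to\ell V_1(A)$.
\end{enumerate}
In both cases $L_m(A)\le\liminf L_{m_k}(A_k)$ along the subsequence.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the sets converge. The weighted volumes converge by \eqref{decay} and dominated convergence; in ii) we also use $\int e^{-\kappa|x|}|\omega(x+z_k)-\ell|\,dx\to0$. Their limit is positive, since $V_\omega(A_k)\ge e^{-J_{m_k}(A_k)}$. So $A$ has interior points and lies in $\E$, and $\ell>0$ in ii).

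Let $X_1,X_2,\dots$ be dense in $\inte A$. For fixed $p$, the converging sets eventually contain $X_1,\dots,X_p$. Hence $\liminf L_{m_k}(A_k)\ge\int\max_{i\le p}\langle X_i,\theta\rangle\,dm$. Let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Admissibility is unaffected by translating $\mu$, so its necessity follows from Lemma \ref{nec}. For sufficiency we may assume $m\in\M$. Indeed, even pairs are centered, and in i) we may replace $\mu$ by $\tau_{-b}\mu$.

\emph{Proof of ii).} Minimize $J_m$ over epigraphs of even functions. These may be based at $o$, so \eqref{logV} and Lemma \ref{comp} give a minimizer $A$. By evenness, $o\in\inte K_f$. Let $\zeta\in C(\Omega)$ be invariant under $(v,r)\mapsto(-v,r)$. Then $A_t=[h_A+t\zeta]$ is a competitor, and \eqref{Lt} yields
\begin{equation}\label{min}
\ln V_\omega(A_t)-\ln V_\omega(A)\le t\int\zeta\,dm
\end{equation}
for small $t$ of either sign. By Lemma \ref{var}, the two sides of \eqref{EL} give $\zeta$ the same integral. Both are invariant measures, so they coincide.

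\emph{Proof of i).} Fix $0<\varepsilon\le\kappa/4$ and consider the closed convex sets
\[
\Gamma=\{N_m=0\},\qquad \Lambda=\{v\in\R^n:\langle v,x\rangle\le0\text{ for all }(x,s)\in\Gamma\},\qquad Q=\ball(\varepsilon)+\Lambda .
\]
We shall minimize
\[
\widetilde J(A)=L_m(A)-\ln\inf_{\eta\in Q}V_{\omega_\eta}(A)\ \ge\ J_m(A).
\]
This functional is invariant under vertical translations and finite at $\ball(1)\times[0,\infty)$.

\emph{Step 1. For each $\eta\in Q$ and $R>0$, \eqref{tcone} holds on $\{N_m\le R\}$.} Write $\eta=u+v$ with $|u|\le\varepsilon$ and $v\in\Lambda$. By \eqref{N}, on this set $\langle u,x\rangle\le s/4+C$ and $s\ge c_0|X|-C$ for some $c_0>0$. On the compact set $\{X\in S^n:\langle v,x\rangle\ge c_0/4\}$ the function $N_m$ is positive. By homogeneity, $\langle v,x\rangle\le c_0|X|/4+CN_m(X)$ for all $X$. Altogether $s-\langle\eta,x\rangle\ge c_0|X|/2-C$.

\emph{Step 2. A minimizer exists.} Let $A$ be based at $z$, with $D=L_m(A)<\infty$. Choose $|\eta|=\varepsilon$ with $\langle\eta,z\rangle=-\varepsilon|z|$. By \eqref{decay},
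\[
V_{\omega_\eta}(A)\le e^{D/2-\varepsilon|z|}\int e^{-\varepsilon|x-z|/2}\omega(x)\,dx\le Ce^{D/2-\varepsilon|z|/2}.
\]
Thus $\widetilde J(A)\ge D/2+\varepsilon|z|/2-C$. So Lemma \ref{comp} i) applies to a minimizing sequence $A_k$, and all $A_k$ lie in one set $\{N_m\le R\}$. By Step 1, the limit $A$ satisfies $V_{\omega_\eta}(A_k)\to V_{\omega_\eta}(A)$ for each $\eta\in Q$. Hence $L_m(A)-\ln V_{\omega_\eta}(A)\le\inf\widetilde J$ for each $\eta\in Q$, and $A$ is a minimizer.

\emph{Step 3. We may assume $o\in\inte K_f$.} The closure of $A+\Gamma$ contains $A$, lies in $\{N_m\le R\}$, and has the same support function as $A$ on the support of $m$. So it is again a minimizer, and we may assume $A+\Gamma=A$. If $o\notin\inte K_f$, some unit vector $v$ satisfies $\langle v,x\rangle\le0$ on $A$. Then $v\in\Lambda$, and $V_{\omega_{rv}}(A)\to0$ as $r\to\infty$. This gives $\widetilde J(A)=\infty$, which is absurd.

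\emph{Step 4. The first variation.} Let $\zeta\in C(\Omega)$ and $A_t=[h_A+t\zeta]$. For small $|t|$, by \eqref{sand} and Step 3, these sets lie in a fixed set $\{N_m\le R'\}$ and contain a fixed cylinder $\ball(r)\times[s_0,\infty)$. Therefore $\eta\mapsto V_{\omega_\eta}(A_t)$ is finite, continuous and strictly convex on $Q$, and it tends to infinity with $|\eta|$, uniformly in $t$. Let $\eta_t\in Q$ be its unique minimum point. The $\eta_t$ are bounded, and $V_{\omega_\eta}(A_t)$ is jointly continuous in $(t,\eta)$ by Step 1. So $\eta_t\to\eta_0$. The minimality of $\eta_0$ and of $A$, together with \eqref{Lt}, gives
\[
\ln V_{\omega_{\eta_t}}(A_t)-\ln V_{\omega_{\eta_t}}(A)\le\ln V_{\omega_{\eta_t}}(A_t)-\ln V_{\omega_{\eta_0}}(A)\le t\int\zeta\,dm .
\]
By Lemma \ref{var}, \eqref{EL} holds for the weight $\omega_{\eta_0}$. The function $e^{\langle\eta_0,\cdot\rangle}f$ is in $\LC$ by Step 1. By \eqref{tilt}, a multiple of it is a solution for $(\tau_{-\eta_0}\mu,\nu)$.

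\emph{Proof of iii).} Repeat the argument with $Q=\ball(\varepsilon)$. Step 3 is not needed, because $Q$ is compact and Lemma \ref{var} holds for mild weights wherever the origin lies.
\end{proof}

\section{The dual Orlicz Minkowski problem for weights with a limit at infinity}

We first record a version of Minkowski's first inequality; for $\omega\equiv1$ compare \cite{CF13}.

\begin{lemma}\label{PL}
Let $\omega\in\W$ be positive and log-concave on $\R^n$, and let $m$ be a finite measure on $\Omega$. If $A\in\E$ satisfies \eqref{EL}, then $A$ minimizes $J_m$ on $\E$.
\end{lemma}

\begin{proof}
Let $A'\in\E$. By intersecting with $\{|x|\le R\}$ and letting $R\to\infty$, it suffices to treat sets $A'$ with bounded projection to $\R^n$. Then $h_{A'}\in C(\Omega)$, as in the proof of Theorem \ref{T1}. If $\zeta\in C(\Omega)$ and $\zeta\ge h_{A'}-h_A$, then $(1-t)A+tA'\subset[h_A+t\zeta]$ for $0<t<1$. The measure $\omega e^{-s}dX$ is log-concave by Pr\'ekopa's theorem, so Lemma \ref{var} gives
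\[
\ln V_\omega(A')-\ln V_\omega(A)\le\int\zeta\,dm.
\]
Let $\zeta$ decrease to the upper semi-continuous function $h_{A'}-h_A$.
\end{proof}

Until the end of the proof of Theorem \ref{T3}, we fix $m\in\M$ and assume that $\omega\to\ell\in[0,\infty]$ at infinity. The level of the problem at infinity is
\[
J_\infty=\inf_{A\in\E}\big(L_m(A)-\ln V_1(A)\big)-\ln\ell .
\]
The infimum is finite by \eqref{logV}. Thus $J_\infty=+\infty$ if $\ell=0$, and $J_\infty=-\infty$ if $\ell=\infty$.

\begin{lemma}\label{attain}
If $J_m(A')\le J_\infty$ for some $A'\in\E$, then $J_m$ attains its infimum.
\end{lemma}

\begin{proof}
Necessarily $\ell<\infty$. If $\inf J_m=J_\infty$, then $A'$ is a minimizer. Otherwise take a minimizing sequence $A_k$ based at $z_k$. By \eqref{logV} with $\varepsilon=0$, $L_m(A_k)$ is bounded. If $(z_k)$ were unbounded, Lemma \ref{comp} ii) would give $\inf J_m\ge J_\infty$. So Lemma \ref{comp} i) provides a minimizer.
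\end{proof}

The singularity of the weight may lie on the boundary of the support of a minimizer. The next lemma deals with this.

\begin{lemma}\label{sing}
Suppose that $\omega$ is mild, or $\nu=0$, or $\omega\asymp|x|^{q-n}$ near $o$ with $0<q<n$. Then every minimizer $A$ of $J_m$ satisfies \eqref{EL}.
\end{lemma}

\begin{proof}
Inequality \eqref{min} holds for all $\zeta\in C(\Omega)$. If $\omega$ is mild or $o\in\inte K_f$, Lemma \ref{var} finishes the proof. So assume that $\langle x,v\rangle\ge0$ on $A$ for some $v\in\sphere$.

Let $\zeta\ge0$ and $t>0$, so that $A_t\supset A$. If $\Phi\in C_c(\R^{n+1})$ and $0\le\Phi\le\omega e^{-s}$, the left side of \eqref{flow} is at most $V_\omega(A_t)-V_\omega(A)$. Divide by $t$, use \eqref{min}, let $t\to0$, and then let $\Phi$ increase to $\omega e^{-s}$. The result is
\begin{equation}\label{onesided}
S_\omega(A)\le V_\omega(A)\,m .
\end{equation}
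In particular $\Cure(f,\cdot)\le V_\omega(A)\mu$, and equality holds because the total masses agree. This settles the case $\nu=0$.

In the remaining case take $\zeta=-1$ and $t>0$, so that $A_t\subset A$. For $0<r\le\frac13$ and $j\in\mathbb Z$, let $P$ be the set of points within distance $2r$ of the segment $\{-rv\}\times[j,j+1]$. Then
\[
\ball(r)\times[j,j+1]\subset P\subset\ball(3r)\times[j-1,j+2],
\]
and $\langle\nn_P,(v,0)\rangle\ge\frac12$ on $A\cap\partial P$. If $A\cap P$ has interior points, its normal integrates to zero over its boundary, whence $\HH^n(\partial P\cap\inte A)\le2\HH^n(\partial A\cap P)$. By \eqref{area}, applied to the body $A\cap P$,
\[
\HH^n(\partial A_t\cap P)\le3\HH^n(\partial A\cap P).
\]
This also holds if $A\cap P$ has no interior points, since then $A\cap P\subset\partial A$. Summing over $j$,
\[
\int_{\partial A_t\cap\{|x|\le r\}}e^{-s}\,d\HH^n\le C\int_{\partial A\cap\{|x|\le3r\}}e^{-s}\,d\HH^n .
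\]
As $q<n$, we have $\omega\mathbf 1_{\ball(\delta)}\asymp\sum_{i\ge0}(2^{-i}\delta)^{q-n}\mathbf 1_{\ball(2^{-i}\delta)}$, uniformly for $\delta\le1$. So for $\delta\le\frac13$,
\[
\int_{\partial A_t\cap\{|x|\le\delta\}}\omega e^{-s}\,d\HH^n\le C\int_{\partial A\cap\{|x|\le3\delta\}}\omega e^{-s}\,d\HH^n .
\]
The right side is finite by \eqref{onesided}. Since $\omega(o)=\infty$, the set $\partial A\cap\{x=o\}$ is null, and so the right side tends to $0$ with $\delta$. Together with \eqref{weak}, this shows that $S_\omega(A_t)(\Omega)\to S_\omega(A)(\Omega)$ as $t\to0^+$. By \eqref{flow} and monotone convergence, $V_\omega(A)-V_\omega(A_t)=\int_0^tS_\omega(A_\tau)(\Omega)\,d\tau$. Now \eqref{min} gives $S_\omega(A)(\Omega)\ge V_\omega(A)m(\Omega)$, so \eqref{onesided} is an equality.
\end{proof}

When Lemma \ref{attain} does not apply, we construct approximate solutions at a level above $J_\infty$.

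\begin{lemma}\label{minmax}
Let $\omega$ be mild, and suppose that $J_m(A)>J_\infty$ for all $A\in\E$. There are real numbers $T\ge a>J_\infty$, measures $m_k\to m$ in $\M$, and sets $A_k\in\E$ such that, for large $k$,
\begin{equation}\label{PS}
\Big(1-\frac1k\Big)m_k\le\frac{S_\omega(A_k)}{V_\omega(A_k)}\le\Big(1+\frac1k\Big)m_k,\qquad a\le J_{m_k}(A_k)\le T .
\end{equation}
\end{lemma}

\begin{proof}
Partition $\Omega$ into finitely many Borel sets of diameter at most $1/k$. On each cell of positive measure, write the integral of $\theta\,dm$ as $\lambda_i\theta_i$ with $\lambda_i>0$ and $\theta_i\in\Omega$. Let $m_k=\sum\lambda_i\delta_{\theta_i}$. Then $m_k\to m$ weakly, $\int\theta\,dm_k=-e_{n+1}$, and $L_{m_k}\le L_m$ by Jensen's inequality. For large $k$ we have $\int\langle Y,\theta\rangle^2dm_k\ge c_1|Y|^2$ with a fixed $c_1>0$, so $m_k\in\M$.

Let $H_k$ be the space of real functions on the support of $m_k$, extended by $+\infty$ to $\Omega$. Put
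\[
I_k(h)=\int h\,dm_k-\ln V_\omega([h]).
\]
Since $[h]\subset\{N_{m_k}\le\int h_+\,dm_k\}$, the function $I_k:H_k\to(-\infty,\infty]$ is continuous, and $[h]\in\E$ where it is finite. There it is $C^1$ by Lemmas \ref{var} and \ref{cont}, with differential $m_k-S_\omega([h])/V_\omega([h])$.

Let $E=\{\langle(x,0),\cdot\rangle:x\in\R^n\}$. Let $F_k$ be spanned by $\langle e_{n+1},\cdot\rangle$ and the functions orthogonal in $L^2(m_k)$ to all linear functions. Then $H_k=E\oplus F_k$.

\emph{The lower bound on $F_k$.} Let $h\in F_k$ with $I_k(h)<\infty$. Adding a multiple of $\langle e_{n+1},\cdot\rangle$ does not change $I_k(h)$, so we may assume that $[h]$ is based at some $z$. The function $p=h-\langle Z,\cdot\rangle$ is nonnegative, and its integral is $D=\int h\,dm_k\ge L_{m_k}([h])$. Its orthogonal projection to the linear functions is $\langle Y,\cdot\rangle$, where $Y=(-z,\sigma)$ for some $\sigma$. Hence
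\[
c_1|Y|^2\le\int p\,\langle Y,\theta\rangle\,dm_k\le|Y|D .
\]
Thus $|z|\le D/c_1$, and \eqref{logV} with $\varepsilon=c_1/4$ gives $I_k(h)\ge D/4-C$, uniformly in $k$.

So $a_0=\liminf_k\inf_{F_k}I_k>-\infty$. If $a_0$ is finite, Lemma \ref{comp} i) applies to almost minimizers along a subsequence and gives $A\in\E$ with $J_m(A)\le a_0$. In any case $a_0>J_\infty$. Fix a real number $a\in(J_\infty,a_0)$.

\emph{The upper bound along $E$.} Choose $A'\in\E$ with $L_m(A')<\infty$ and $L_m(A')-\ln(\ell V_1(A'))<a$. The function $x\mapsto J_m(A'+(x,0))$ is continuous. By Fatou's lemma its upper limit at infinity is less than $a$, so it is bounded above by some $T_0$. Let $h_0\in H_k$ be the restriction of $h_{A'}$, which is finite since $L_{m_k}(A')\le L_m(A')$. Then
\[
I_k\big(h_0+\langle(x,0),\cdot\rangle\big)\le J_m(A'+(x,0)).
\]

For each large $k$, Lemma \ref{saddle} now yields $h\in H_k$ with $a\le I_k(h)\le T=T_0+1$, whose differential is so small that $A_k=[h]$ satisfies the first part of \eqref{PS}. Every atom of $m_k$ is then the normal of a facet of $A_k$. Hence $h=h_{A_k}$ on the support of $m_k$, and $I_k(h)=J_{m_k}(A_k)$.
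\end{proof}

\begin{lemma}\label{bounded}
Let $\omega$ be as in Theorem \ref{T3} i) or ii), and let the sets $A_k$ of Lemma \ref{minmax} be based at $z_k$. Then $D_k=L_{m_k}(A_k)$ and $z_k$ are bounded.
\end{lemma}

\begin{proof}
Write $V_k=V_\omega(A_k)$. Since $h_{A_k}-\langle Z_k,\cdot\rangle\ge0$, \eqref{PS} gives
\begin{equation}\label{DV}
e^{D_k-T}\le V_k\le e^{D_k-a},\qquad D_kV_k=(1+o(1))\int_{\partial A_k}\langle X-Z_k,\nn_{A_k}\rangle\,\omega e^{-s}\,d\HH^n .
\end{equation}
On $A_k$ we have $s\ge0$ and $\kappa|x-z_k|\le s+D_k$, so $|X-Z_k|\le C(s+D_k)$.

\emph{The case $\ell<\infty$.} The $D_k$ are bounded by \eqref{logV} with $\varepsilon=0$. Suppose that $|z_k|\to\infty$ along a subsequence, and let $A=\lim(A_k-Z_k)$ be given by Lemma \ref{comp} ii). On the part of $\partial A_k$ over $\ball(1)$ we have $s\ge\kappa|z_k|-C$. By \eqref{mild}, this part contributes $o(1)$ to $S_\omega(A_k)$ and to the integral in \eqref{DV}. We may therefore compute their limits with a bounded continuous weight that equals $\omega$ outside $\ball(1)$. Its translates by $z_k$ tend to $\ell$ locally uniformly. By \eqref{weak},
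\[
S_\omega(A_k)\to\ell S_1(A),\qquad D_kV_k\to\ell\int h_A\,dS_1(A).
\]
Also $V_k\to\ell V_1(A)$. Thus $S_1(A)=V_1(A)m$ and $D_k\to L_m(A)$. By Lemma \ref{PL} for the constant weight,
\[
J_{m_k}(A_k)\to L_m(A)-\ln(\ell V_1(A))=J_\infty,
\]
contrary to \eqref{PS}.

\emph{The case $\ell=\infty$.} Let $C_0^{-1}w\le\omega\le C_0w$ on $\{|x|\ge1\}$, with $w$ as in the definition of slow variation. By \eqref{mild}, the part of the integral in \eqref{DV} over $\ball(1)$ is at most $C(1+D_k)$. Its integrand is nonnegative, so for large $k$ the divergence theorem gives
\begin{align*}
D_kV_k&\le C(1+D_k)+2C_0\int_{\partial A_k}\langle X-Z_k,\nn_{A_k}\rangle\,we^{-s}\,d\HH^n\\
&=C(1+D_k)+2C_0\int_{A_k}\big(n+1-s+\langle x-z_k,\nabla\ln w\rangle\big)we^{-s}\,dX .
\end{align*}
Let $\varepsilon=1/(4C_0^2)$, and choose $R\ge1$ with $|\nabla\ln w|\le\varepsilon\kappa$ for $|x|\ge R$. There the bracket is at most $n+1+\varepsilon D_k$. The region $|x|\le R$ contributes at most $C(1+D_k)$. Dividing by $V_k\ge e^{D_k-T}$, we find
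\[
D_k\le C(1+D_k)e^{-D_k}+2C_0^2(n+1)+D_k/2 .
\]
So $D_k$ is bounded. Consequently $V_k$ lies between two positive constants, and $S_\omega(A_k)(\Omega)\le C$.

Suppose that $|z_k|\to\infty$ along a subsequence, so that $M_k=w(z_k)\to\infty$. Let $U_k(r)\subset\R^{n+1}$ be the ball of radius $r$ about $Z_k$. On $U_k(1)$ we have $\omega e^{-s}\ge cM_k$, whence $\HH^n(\partial A_k\cap U_k(1))\le C/M_k$. Since $Z_k\in\partial A_k$, the set $A_k$ fills at most half of this ball. The relative isoperimetric inequality and convexity give, for $r\ge1$,
\[
\operatorname{vol}(A_k\cap U_k(r))\le r^{n+1}\operatorname{vol}(A_k\cap U_k(1))\le Cr^{n+1}M_k^{-(n+1)/n}.
\]
Integration of $\nabla\ln w$ along segments shows that $w(x)\le CM_ke^{\kappa|x-z_k|/2}$. Hence $we^{-s}\le CM_ke^{-c|X-Z_k|}$ on $A_k$. With \eqref{decay} this yields
\[
V_k\le Ce^{-\kappa|z_k|}\int_{\ball(1)}\omega\,dx+CM_k\int_{A_k}e^{-c|X-Z_k|}\,dX\le o(1)+CM_k^{-1/n}\to0,
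\]
a contradiction.
\end{proof}

The remaining results now follow.

\begin{proof}[Proof of Theorem \ref{T3}]
If $J_m(A')\le J_\infty$ for some $A'$, as is always the case when $\ell=0$, then Lemmas \ref{attain} and \ref{sing} give \eqref{EL}. Otherwise we are in case i) or ii). Take $A_k$ from Lemma \ref{minmax}. By Lemmas \ref{bounded} and \ref{comp}, after vertical translations a subsequence converges to some $A\in\E$, with $V_\omega(A_k)\to V_\omega(A)$. Lemma \ref{cont} applies because of \eqref{decay}, and \eqref{PS} gives \eqref{EL} in the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Use case iii) for $q<n$, case i) for $q=n$, and case ii) with $w=(1+|x|^2)^{(q-n)/2}$ for $q>n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Necessity is Lemma \ref{nec}. Conversely, $\omega_{-b}$ is mild and tends to $0$ at infinity. So the centered pair $(\tau_{-b}\mu,\nu)$ has a solution $f$ for this weight. By \eqref{tilt}, $e^{-\langle b,\cdot\rangle}f$ satisfies \eqref{MP}. If it were not integrable, the corresponding epigraph would have a recession direction $(u,0)$. All its normals would lie in $\{\langle\cdot,(u,0)\rangle\le0\}$, contrary to \eqref{half}.

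Let $\ln\omega$ be strictly concave and $|\mu|=1$. Let $f_0,f_1$ be solutions, with epigraphs $A_0,A_1$. Both minimize $J_m$ by Lemma \ref{PL}, and $\VO(f_0)=\VO(f_1)=1$. Since $L_m$ is Minkowski linear, the function $f$ corresponding to $(A_0+A_1)/2$ has $\VO(f)\le1$. On the other hand,
\[
(f\omega)\Big(\frac{x+y}2\Big)\ge\sqrt{(f_0\omega)(x)\,(f_1\omega)(y)},
\]
strictly if $x\ne y$ and the right side is positive. So equality holds in the Pr\'ekopa--Leindler inequality. By Dubuc's theorem \cite{Dub77}, there is $u\in\R^n$ with $(f_0\omega)(x-u)=(f\omega)(x)=(f_1\omega)(x+u)$ for almost all $x$. The strict inequality forces $u=o$, and so $f_0=f_1$.
\end{proof}

We close with examples concerning the hypotheses.

\begin{remark}\label{R1}
If $\omega\in C^1(\R^n)$ has a gradient of polynomial growth, the divergence theorem shows that every solution of \eqref{MP} satisfies
\begin{equation}\label{KW}
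|\mu|\,b=\int f\,\nabla\omega\,dx .
\end{equation}
For $\omega=2+\tanh x_1$, the first coordinate of the right side is positive, so no centered pair has a solution. This weight is smooth, bounded and slowly varying. Thus neither the translation in Theorem \ref{T2} nor the existence of the limit in Theorem \ref{T3} can be dropped.
\end{remark}

\begin{remark}\label{R2}
Let $n\ge2$ and $\omega=|x|^2$, that is, $q=n+2$. Fix a simplex $\Delta$ with $o\in\inte\Delta$. For $b\in\inte\Delta$, let $\mu_b$ be the probability measure on the vertices with barycenter $b$. Every pair $(\mu_b,0)$ is admissible and satisfies \eqref{half}. Let $\sigma^2$ be the trace of the covariance matrix of the density proportional to $e^{-h_\Delta}$. Then
\[
(\mu_b,0)\text{ has a solution if and only if }|b|\le1/\sigma .
\]
Indeed, for a solution $\phi$ is Lipschitz on $K_f$, so $f>0$ on $\partial K_f$, and $\nu=0$ forces $K_f=\R^n$. Thus $\phi$ is a maximum of $n+1$ affine functions whose gradients are the vertices. In other words, $f$ is a multiple of a translate of $e^{-h_\Delta}$. Conversely, each such $f$ with $\VO(f)=1$ is a solution for some $(\mu_b,0)$. If $p$ is the center of mass of $f$, then \eqref{KW} reads $b=2p/(|p|^2+\sigma^2)$. These points fill the closed ball $\ball(1/\sigma)$, which is therefore a proper subset of $\inte\Delta$. For $0<|b|<1/\sigma$ there are exactly two solutions.
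\end{remark}

\begin{remark}
Condition \eqref{growth} cannot be relaxed to any exponential rate, even in Theorem \ref{T2} ii). Let $\omega=e^{\lambda|x|}$ with $\lambda>0$, let $\nu=0$, and let $\mu$ be finite and supported in $\ball(\lambda)$. As above, a solution would satisfy $f\ge ce^{-\lambda|x|}$ on $\R^n$, so that $\VO(f)=\infty$.

Some hypothesis at the origin is needed in Theorem \ref{T3}. Let $n=1$, with $\omega=e^{x}$ for $x\le0$ and $\omega=2e^{-x}$ for $x>0$. Take $\mu=\delta_0$ and $\nu=2(\delta_{-1}+\delta_1)$. A solution would be a multiple of some $\mathbf 1_{[\alpha,\beta]}$ with $\omega(\alpha)=\omega(\beta)=2\int_\alpha^\beta\omega$. The first equality forces $\alpha\le0$ and $\beta\ge\ln2$. Then $\omega(\alpha)\le1\le\int_\alpha^\beta\omega$, so the second fails.
\end{remark}

\end{document}
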